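\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\paragraph{Proof.}}{\hfill $\square$\par\medskip}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\pr}{\partial}
\newcommand{\me}{\geqslant}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Weakly nonlocal Hamiltonian structures of dispersionless systems with meromorphic Lax representations}
\author{Claude}
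\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dispersionless hierarchies with rational Lax functions $L$ and the bracket $p^r\pr_p\wedge\pr_x$ are studied for all complex $r$. Classical $R$-matrices and commuting flows are constructed at all poles, including the movable ones. For $2r\in\Zm$ and any rational function $f$, the Dirac reduction of the Poisson tensor with multiplier $f(L)$ is computed and shown to be independent of the point of expansion. A converse is proved for general Lax functions of degree at least three. A Hamiltonian structure of hydrodynamic type with analytic coefficients and a finite nonlocal tail exists if and only if $2r\in\Zm$, and its local part is always that of one of these tensors. Examples are given.
\end{abstract}

\section{Introduction}

The Hamiltonian theory of quasilinear systems $(u_i)_t=\sum_jA_i^j(u)(u_j)_x$ is built on operators
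\begin{equation}\label{fer}
\pi^{ij}=g^{ij}(u)\pr_x+\sum_l b^{ij}_l(u)(u_l)_x
+\sum_{\alpha,\beta}\eta^{\alpha\beta}\,(w_\alpha u_x)_i\,\pr_x^{-1}\,(w_\beta u_x)_j ,
\end{equation}
where $\det g\neq0$, the $w_\alpha(u)$ are matrices, and $\eta$ is constant and symmetric. The local case is due to Dubrovin and Novikov \cite{DN}, the case of constant curvature to Mokhov and Ferapontov \cite{MF}, and the general case to Ferapontov \cite{F}. The last sum is called the tail. When it is finite, the operator is called weakly nonlocal. Ferapontov conjectured that every semi-Hamiltonian system has a structure \eqref{fer}, with infinite tails allowed; see also \cite{BF}. The possible metrics of such a system depend on $n$ functions of one variable. It is a separate problem to decide which of them, if any, have a finite tail.

We solve this problem for the rational Lax hierarchies of Krichever \cite{K} and for their analogues with the bracket
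\begin{equation}\label{pb}
\{A,B\}_r=p^r(\pr_pA\,\pr_xB-\pr_xA\,\pr_pB).
\end{equation}
Szablikowski and B\l aszak \cite{SB} treated these hierarchies for $r\in\Zm$ by means of Li's $R$-matrix formalism \cite{Li,BS}. Their $R$-matrices carry a label $k=0,1,2,3$. Their main theorem says that the Poisson tensors obtained from expansions at different points agree, so that the related hierarchies commute. At movable points it requires $k=r=0,1,2$, and the Dirac reductions are given only for certain linear and quadratic tensors.

Later work concerns mostly $r=0,1$. The related Frobenius manifolds were constructed in \cite{Sz}. Gibbons, Lorenzoni and Raimondo \cite{GLR} ($r=0$) and Carlet, Lorenzoni and Raimondo \cite{CLR} ($r=1$) found a tail for every possible metric of a Benney or Toda reduction. This tail is a contour integral, which in examples reduces to a finite sum of residues. Particular higher structures of Egorov systems were studied in \cite{PT}. Reductions for other integer $r$ appear in \cite{M}. Non-integer $r$ occurs in Pavlov's work on the Kupershmidt chains \cite{P}, whose local brackets take their standard form in the coefficients of $L$ itself only when $2r\in\Zm$. The case $r=\frac12$ corresponds to even Lax functions of $\sqrt p$, as in \cite{W}. These papers construct Hamiltonian structures. We know of no earlier determination of all the metrics that have a finite tail.

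Our results are as follows.
\begin{enumerate}
\item For $k=1$ and every $r\in\Cm$ there are $R$-matrices at the movable points, and the hierarchies at all points commute (Theorem \ref{comm}).
\item For $2r\in\Zm$ and any rational $f$, the Dirac reduction of the tensor with multiplier $f(L)$ is an explicit weakly nonlocal operator $\pi_f$, the same at every point of expansion (Theorem \ref{equal}).
\item For the general Lax functions \eqref{L0}, \eqref{L1} of degree at least three, there are no other metrics with a finite analytic tail. In particular, there is none if $2r\notin\Zm$ (Theorem \ref{main}).
\end{enumerate}
The third statement is the main one. It holds on arbitrarily small open sets and for tails of any length, and it assumes neither rationality nor homogeneity of the coefficients.

Section 2 recalls the facts that we use. Section 3 contains the construction of the hierarchies and Poisson tensors. Section 4 contains the classification and the examples.

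\section{Hamiltonian theory of diagonal systems}

Write $\pr_i=\pr/\pr u_i$. Let $H_1,\dots,H_n$ be nonvanishing functions of $u$, and put $\Gamma_{ij}=\pr_jH_i/H_j$ for $i\ne j$ and $\Gamma_{ii}=0$. Assume that
\begin{equation}\label{darb}
\pr_l\Gamma_{ij}=\Gamma_{il}\Gamma_{lj}\qquad\text{for distinct }i,j,l .
\end{equation}
Every solution of the linear system
\begin{equation}\label{lin}
\pr_j\psi_i=\Gamma_{ij}\psi_j\qquad i\ne j
\end{equation}
defines a flow
\begin{equation}\label{flow}
(u_i)_t=\frac{\psi_i}{H_i}\,(u_i)_x ,
\end{equation}
and all these flows commute \cite{T}. Hamiltonians will always be of the form $\int h(u)\,dx$, with $h$ defined locally. In this notation Ferapontov's criterion reads as follows.

\begin{theorem}[\cite{F}; see also \cite{GLR}]\label{ferth}
Suppose that a flow \eqref{flow} has pairwise distinct velocities. The weakly nonlocal Poisson operators \eqref{fer} for which it is Hamiltonian are exactly those given by
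\begin{multline}\label{op}
H_i\circ\pi^{ij}\circ H_j=\delta_{ij}\Bigl(f_i\pr_x+\tfrac12f_i'(u_i)_x\Bigr)
+\Gamma_{ij}f_j(u_i)_x-f_i\Gamma_{ji}(u_j)_x\\
+\sum_{\alpha,\beta}\eta^{\alpha\beta}(u_i)_x\psi_i^\alpha\,\pr_x^{-1}\,\psi_j^\beta(u_j)_x .
\end{multline}
Here $f_i\neq0$ depends only on $u_i$, the $\psi^\alpha$ are finitely many solutions of \eqref{lin}, and
\begin{equation}\label{gauss}
K_{ij}+\sum_{\alpha,\beta}\eta^{\alpha\beta}\psi_i^\alpha\psi_j^\beta=0\qquad i\neq j,
\end{equation}
where
\begin{equation*}
K_{ij}=f_i\pr_i\Gamma_{ji}+f_j\pr_j\Gamma_{ij}
+\tfrac12\bigl(f_i'\Gamma_{ji}+f_j'\Gamma_{ij}\bigr)+\sum_{l}f_l\Gamma_{il}\Gamma_{jl}.
\end{equation*}
\end{theorem}

\begin{definition}
A tuple $(f_1,\dots,f_n)$ is admissible if \eqref{gauss} holds for some constant symmetric $\eta$ and finitely many solutions $\psi^\alpha$ of \eqref{lin}. All these functions are assumed holomorphic on a common open set.
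\end{definition}
Admissible tuples form a linear space, since tails can be added. Real analytic operators are included by complexification.

We also recall the $R$-matrix scheme. If the kernel and the image of a projection $P$ on a Lie algebra are subalgebras, then $R=\frac12-P$ is a classical $R$-matrix. On a Poisson algebra with an invariant trace put $Q=1-P^*$. The Poisson maps of \cite{Li} are then
\begin{equation}\label{li}
X\mapsto\{L,P(f(L)X)\}-f(L)\,Q\{L,X\},
\end{equation}
where $f(L)$ is a nonnegative power of $L$. We shall allow any rational $f$. The Jacobi identity for the reduced tensors will follow from Theorem \ref{ferth}.

\section{Lax hierarchies for arbitrary $r$}

\subsection{Rational Lax functions}

The substitution $p\mapsto1/p$ turns $(k,r)$ into $(3-k,2-r)$ \cite{SB}, so we consider only $k=0,1$. The general Lax functions are
\begin{align}
\label{L0} k=0,\ r=0:\qquad &L=p^N+\sum_{j=0}^{N-2}a_jp^j+\sum_{l}\sum_{j=1}^{m_l}\frac{a_{l,j}}{(p-v_l)^j},\\
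\label{L1} k=1,\ r\in\Cm:\qquad &L=p^N+\sum_{j=-m}^{N-1}a_jp^j+\sum_{l}\sum_{j=1}^{m_l}\frac{a_{l,j}}{(p-v_l)^j},
\end{align}
where $N,m\me1$ and the sum over $l$ may be empty. In both cases the number $n$ of fields equals the number of zeros $c_1,\dots,c_n$ of $L'=\pr_pL$. Generically these zeros are simple. The critical values $u_i=L(c_i)$ are then local coordinates, and
\begin{equation}\label{loew}
\pr_iL=\frac{b_i\,p^kL'}{p-c_i},\qquad b_i=\frac1{c_i^kL''(c_i)} .
\end{equation}
Indeed, the right-hand side is tangent to the family, as its orders at the poles show, and it equals $\delta_{ij}$ at $c_j$.

In this section we use only \eqref{loew}, which is the Loewner system of \cite{GT,CLR}. So $L$ may run through any family of rational functions which satisfies \eqref{loew} and has as coordinates the values at $n$ simple critical points, nonzero if $k=1$. This includes the families of \cite{SB} obtained by prescribing a zero instead of a pole at $0$ or $\infty$.

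\subsection{Classical $R$-matrices}

Let $q$ be $0$, $\infty$, or a movable point $q(x)$. We work on an interval of $x$ on which the finitely many points under consideration do not collide, and we fix a branch of $p^r$ near each of them.

Let $\Alg^q$ be the algebra of Laurent series at $q$. Let $\Alg^q_+$ consist of the series without a pole if $q$ is finite, and of the series $O(1/p)$ if $q=\infty$. For $a\in\Alg^q$ put
\begin{equation*}
[a]_q(p)=\res_{s=q}\frac{a(s)\,ds}{p-s}.
\end{equation*}
This is the principal part of $a$, or its polynomial part if $q=\infty$. The map $[\,\cdot\,]_q$ has kernel $\Alg_+^q$, and a rational function is the sum of its parts $[a]_q$. Define
\begin{equation}\label{proj}
\alg^q=p^{k-r}\Alg^q,\qquad P^qY=p^{k-r}\bigl[p^{r-k}Y\bigr]_q .
\end{equation}

\begin{lemma}
The space $\alg^q$ is a Lie algebra under \eqref{pb}, and $\frac12-P^q$ is a classical $R$-matrix which commutes with derivatives with respect to parameters.
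\end{lemma}
\begin{proof}
We have
\begin{equation*}
p^{r-k}\{p^{k-r}a,p^{k-r}b\}_r=p^k(a_pb_x-a_xb_p)+(k-r)p^{k-1}(ab_x-a_xb),
\end{equation*}
and the last term is absent for $k=0$. If $a,b\in\Alg^q_+$, the right-hand side lies in $\Alg^q_+$. The same is true for polynomials, and for rational functions which vanish at $\infty$ and have a pole only at $q$. The last assertion follows from the residue formula for $[a]_q$.
\end{proof}

For integer $r$ and $q=0,\infty$, and for movable $q$ with $k=r$, these are the $R$-matrices of \cite{SB}. The conjugation by $p^{k-r}$ in \eqref{proj} removes the restriction $k=r$.

\subsection{Commuting Lax hierarchies}

By \eqref{loew}, the derivatives at fixed $L$ are
\begin{equation*}
\nabla_j=\pr_j-\frac{b_jp^k}{p-c_j}\,\pr_p,\qquad
\nabla_x=\pr_x-\sum_j\frac{b_j(u_j)_x\,p^k}{p-c_j}\,\pr_p ,
\end{equation*}
and $\{L,Y\}_r=p^rL'\nabla_xY$. Near $c_i$ we use the parameter $\zeta_i=\sqrt{2(L-u_i)}$. In the coordinates $(u,\zeta_i)$ we have $\nabla_j=\pr_j-\delta_{ij}\zeta_i^{-1}\pr_{\zeta_i}$.

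Put $\Nn^q=p^{r-k}(L')^{-1}\Alg^q_+$. The spaces $\ker P^q$ and $\Nn^q$ are the annihilators of each other under the pairing $\res_qYX\,dL$. Both are preserved by $\nabla_j$ if $q\ne c_j$, because
\begin{align*}
p^{r-k}\,\nabla_j(p^{k-r}a)&=\pr_ja-\frac{b_j}{p-c_j}\bigl(p^ka_p+(k-r)p^{k-1}a\bigr),\\
p^{k-r}L'\,\nabla_j\frac{p^{r-k}\chi}{L'}&=\pr_j\chi-b_jp^{k-r}\pr_p\frac{p^r\chi}{p-c_j}.
\end{align*}
In the same way they are preserved by $\nabla_x$ if $q$ is none of the $c_j$. A function in $p^{k-r}\Cm(p)$ which lies in every $\ker P^q$ is zero. So is a function in $p^{r-k}\Cm(p)$ which lies in every $\Nn^q$.

Let $\mu=\int p^{-r}dp$ and put
\begin{equation}\label{HO}
H_i=\frac{d\mu}{d\zeta_i}(c_i)=\frac{c_i^{-r}}{\sqrt{L''(c_i)}},\qquad
\Omega_i=\frac{\nabla_i\mu}{H_i}=-\frac{b_i\,p^{k-r}}{H_i(p-c_i)} .
\end{equation}
Then $\Omega_i=-\zeta_i^{-1}+O(1)$ near $c_i$, and
\begin{equation}\label{GO}
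\pr_iL=-H_i\,p^rL'\,\Omega_i,\qquad \Gamma_{ij}=\frac{d\Omega_j}{d\zeta_i}(c_i)\quad(i\ne j).
\end{equation}
Let $\theta_i\in p^{r-k}\Cm(p)$ be the unique function which lies in $\Nn^q$ for all $q\neq c_i$ and has an expansion of the form
\begin{equation*}
\theta_i=\zeta_i^{-3}+s_i\zeta_i^{-1}+O(1)
\end{equation*}
at $c_i$. If $A$ is holomorphic at $c_i$, then $\res_{c_i}A\theta_i\,dL=\frac{dA}{d\zeta_i}(c_i)$.

\begin{lemma}\label{theta}
For $i\ne j$ we have $\theta_i=\Gamma_{ij}\zeta_j^{-1}+O(1)$ near $c_j$, and
\begin{equation*}
\nabla_j\theta_i=\Gamma_{ij}\theta_j,\qquad \nabla_j\Omega_i=\Gamma_{ji}\Omega_j .
\end{equation*}
Moreover, \eqref{darb} holds.
\end{lemma}
\begin{proof}
The first claim is the residue theorem for the rational form $\Omega_j\theta_i\,dL$. The expansions at $c_i$ and $c_j$ then show that $\nabla_j\theta_i-\Gamma_{ij}\theta_j$ lies in every $\Nn^q$, and that $\nabla_j\Omega_i-\Gamma_{ji}\Omega_j$ lies in every $\ker P^q$. Hence both vanish. The coefficient of $\zeta_j^{-1}$ in $\nabla_l\theta_i=\Gamma_{il}\theta_l$ gives \eqref{darb}.
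\end{proof}

Call a point $q(u)$, different from the $c_i$, \emph{marked} if $L(q)$ is a finite or infinite constant. The poles and zeros of $L$ are marked. By \eqref{loew}, so are $\infty$, the point $0$ if $k=1$, and any further critical points.

Near a marked point the vector fields $\nabla_j$ are holomorphic, so the multiplicity of $L$ there is constant. A suitable root $\tau$ of $L-L(q)$, or of $1/L$, is therefore a local parameter with $\nabla_j\tau=0$. For each power $Y$ of $\tau$ which belongs to $\alg^q$, consider the Lax equation
\begin{equation}\label{lax}
L_t=\{L,P^qY\}_r .
\end{equation}
At $0$ and $\infty$ the exponent need not be an integer.

\begin{theorem}\label{comm}
At every marked point, \eqref{lax} preserves the family of Lax functions. It has the form \eqref{flow}, where $\psi_i=\res_qY\theta_i\,dL$ solves \eqref{lin}. Hence, for $k=r=0$ and for $k=1$ with any $r\in\Cm$, the hierarchies at all marked points commute.
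\end{theorem}
\begin{proof}
Put $A=P^qY$. The residue theorem for $A\theta_j\,dL$ gives $\frac{dA}{d\zeta_j}(c_j)=-\psi_j$. The function $\nabla_jA$ lies in $\ker P^{q'}$ for all $q'\ne c_j$; for $q'=q$ this follows from $\nabla_jA=\nabla_j(A-Y)$. Comparing the poles at $c_j$, we find $\nabla_jA=-\psi_j\Omega_j$. By \eqref{GO},
\begin{equation*}
\{L,A\}_r=p^rL'\nabla_xA=\sum_j\frac{\psi_j}{H_j}(u_j)_x\,\pr_jL .
\end{equation*}
Finally, \eqref{lin} follows from Lemma \ref{theta} and $\nabla_jY=0$.
\end{proof}

For $q=\infty$ and a given $L$, linear combinations of the functions $p^{r-k}A$ give all polynomials. So there are combinations of Lax flows with pairwise distinct velocities $-c_i^rA'(c_i)$, and Theorem \ref{ferth} applies.

\subsection{Poisson structures}

In this subsection $2r\in\Zm$. Then $\Nn^q\subset\alg^q$, and the pairing $\res_q p^{-r}XZ\,dp$ puts $\alg^q$ in duality with $\Alg^q$. For this pairing,
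\begin{equation*}
Q^qZ=\bigl(1-(P^q)^*\bigr)Z=p^{2r-k}\bigl[p^{k-2r}Z\bigr]_q .
\end{equation*}

Fix a rational function $f\ne0$, put $f_i=f(u_i)$, and assume $f_i\ne0,\infty$. Let $\Sigma$ consist of $\infty$, of $0$ if $k=1$, of the poles of $L$ and $f(L)$, and of the zeros of $L'$ other than the $c_i$. All these points are marked. For $q\in\Sigma$, the space $\Nn^q$ consists of the series in $\tau^{\nu+a}$, $a\me0$, for some $\nu=\nu_q\in\frac12\Zm$. Define $\psi^{q,a}$ and $\eta_q^{ab}$ by
\begin{equation}\label{tail}
\theta_i=\sum_{a\me0}\psi_i^{q,a}\,\tau^{\nu+a},\qquad
\eta_q^{ab}=\res_qf(L)\,\tau^{2\nu+a+b}\,dL .
\end{equation}
The $\psi^{q,a}$ solve \eqref{lin} by Lemma \ref{theta}. The $\eta_q^{ab}$ are constants, and only finitely many are nonzero. The next lemma adapts the residue computation of \cite{GLR,CLR}.

\begin{lemma}\label{exist}
The tuple $(f(u_1),\dots,f(u_n))$ is admissible, with the tail \eqref{tail} summed over $q\in\Sigma$.
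\end{lemma}
\begin{proof}
Let $i\ne j$. Since $2r\in\Zm$, the form $f(L)\theta_i\theta_j\,dL$ is rational. Its residue at $q\in\Sigma$ is $\sum\eta_q^{ab}\psi_i^{q,a}\psi_j^{q,b}$. Its residue at $c_l$, $l\neq i,j$, is $f_l\Gamma_{il}\Gamma_{jl}$.

Near $c_i$ write $\theta_j=\Gamma_{ji}\zeta_i^{-1}+t_0+t_1\zeta_i+\dots$. The residue at $c_i$ is $f_i(t_1+s_i\Gamma_{ji})+\frac12f_i'\Gamma_{ji}$. The coefficient of $\zeta_i^{-1}$ in $\nabla_i\theta_j=\Gamma_{ji}\theta_i$ gives $t_1+s_i\Gamma_{ji}=\pr_i\Gamma_{ji}$. The residue at $c_j$ is obtained by symmetry. The sum of all residues vanishes, which is \eqref{gauss}.
\end{proof}

Let $\pi_f$ be the resulting Poisson operator \eqref{op}. Its metric is
\begin{equation}\label{metric}
g^{ij}=\delta_{ij}\,f(u_i)\,c_i^{2r}L''(c_i).
\end{equation}
Since $\pi_f$ is linear in $f$, all these operators are compatible.

We now compare $\pi_f$ with \eqref{li}. For a finite collection $X=(X_q)$, $X_q\in\alg^q$, at arbitrary points $q$, put
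\begin{equation*}
\xi_i(X)=\sum_q\res_qp^{-r}X_q\,\pr_iL\,dp,\qquad
\Pi(X)=\sum_q\Bigl(\{L,P^q(f(L)X_q)\}_r-f(L)\,Q^q\{L,X_q\}_r\Bigr).
\end{equation*}
The Dirac reduction at a point $q$ is the following operation. Given the covector $\xi=\delta H/\delta u$ of a functional $H$, one chooses $X\in\alg^q$ with $\xi(X)=\xi$ such that $\Pi(X)$ is tangent to the family. Then one sets $L_t=\Pi(X)$. The coefficients of $X$ left free by $\xi(X)=\xi$ are the Lagrange multipliers.

\begin{lemma}\label{move}
Without changing $\xi(X)$ and $\Pi(X)$, any collection can be replaced
\begin{enumerate}
\item[(a)] by one supported on $\Sigma\cup\{c_1,\dots,c_n\}$, with all $X_q\in\Nn^q$;
\item[(b)] by one supported at a single prescribed point $q_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding zero components, assume that the support contains $\Sigma$, the $c_i$ and $q_0$. Let $\chi$ be rational with poles in the support, and consider the collection of expansions of $G=p^{r-k}\chi/L'$. It has $\xi=0$ by the residue theorem. It also has $\Pi=\{L,f(L)G\}_r-f(L)\{L,G\}_r=0$. So it may be subtracted from $X$.

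Put $\chi_q=p^{k-r}L'X_q$. The choice $\chi=\sum_q[\chi_q]_q$ brings every $X_q$ into $\Nn^q$. The components outside $\Sigma\cup\{c_i\}$ then contribute nothing, which proves (a).

Next, by Hermite interpolation, choose $\chi=[\chi]_{q_0}$ agreeing with the new $\chi_q$ to high order at all $q\ne q_0$. After subtraction these components vanish to high order and contribute nothing. This proves (b).
\end{proof}

\begin{theorem}\label{equal}
Let $2r\in\Zm$ and let $f\ne0$ be rational. At every point $q$, fixed or movable, the Dirac reduction exists and equals $\pi_f$. More precisely, the tangent vectors $\Pi(X)$ with $X\in\alg^q$ and $\xi(X)=\xi$ are exactly the vectors $\pi_f\xi$, taken with all choices of the integration constants. Every flow \eqref{lax} is Hamiltonian with respect to every $\pi_f$.
\end{theorem}
\begin{proof}
By Lemma \ref{move} it suffices to consider collections as in (a). Write
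\begin{equation*}
X_{c_i}=\varphi_i\zeta_i^{-1}+x_{i0}+x_{i1}\zeta_i+\dots,\qquad
X_q=\sum_{b\me0}y_{q,b}\,\tau^{\nu+b}\quad(q\in\Sigma).
\end{equation*}
Then $\xi_i=H_i\varphi_i$. We have $\nabla_xX_q\in\Nn^q$ for $q\in\Sigma$, and $\nabla_xX_{c_j}=\varphi_j(u_j)_x\zeta_j^{-3}+O(\zeta_j^{-1})$. Therefore
\begin{equation*}
\sum_qQ^q\{L,X_q\}_r=p^rL'\,W,\qquad W=\sum_j\varphi_j(u_j)_x\theta_j .
\end{equation*}
Put $A=\sum_qP^q(f(L)X_q)$ and $\Xi=\nabla_xA-f(L)W$, so that $\Pi(X)=p^rL'\,\Xi$. By \eqref{GO}, the equation $L_t=\Pi(X)$ means $\Xi=-\sum_iH_i(u_i)_t\Omega_i$. Near each point of the support,
\begin{equation}\label{Xi}
\Xi=\nabla_x\bigl(A-f(L)X_q\bigr)+f(L)\bigl(\nabla_xX_q-W\bigr),\qquad A-f(L)X_q\in\ker P^q .
\end{equation}

At $c_i$ both terms have at most a simple pole. At $q\in\Sigma$ the first term lies in $\ker P^q$. So $\Pi(X)$ is tangent if and only if the second term annihilates $\Nn^q$ for each $q\in\Sigma$, that is,
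\begin{equation}\label{mult}
\sum_b\eta_q^{ab}\Bigl((y_{q,b})_x-\sum_j\psi_j^{q,b}\varphi_j(u_j)_x\Bigr)=0\qquad\text{for all }q,a.
\end{equation}

In that case $H_i(u_i)_t$ is the coefficient of $\zeta_i^{-1}$ in \eqref{Xi}. The second term contributes
\begin{equation*}
f_i\Bigl((\varphi_i)_x-(x_{i1}+s_i\varphi_i)(u_i)_x-\sum_j\Gamma_{ji}\varphi_j(u_j)_x\Bigr).
\end{equation*}
The first term contributes $-(u_i)_x\res_{c_i}(A-f(L)X_{c_i})\theta_i\,dL$. By the residue theorem for $A\theta_i\,dL$, this equals $(u_i)_x\sum_q\res_qf(L)X_q\theta_i\,dL$, which is
\begin{equation*}
(u_i)_x\Bigl(f_i\,(x_{i1}+s_i\varphi_i)+\tfrac12f_i'\varphi_i+\sum_j\Gamma_{ij}f_j\varphi_j
+\sum_{q\in\Sigma}\sum_{a,b}\eta_q^{ab}\psi_i^{q,a}y_{q,b}\Bigr).
\end{equation*}
Adding the two contributions and using \eqref{mult}, we obtain \eqref{op} applied to $\varphi$. Conversely, \eqref{mult} can be solved for any $\xi$ and any integration constants.

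For the last claim take the single component $X=Y/f(L)$. Then $\Pi(X)$ is the right-hand side of \eqref{lax}. The covector $\xi_i=-\res_qX\,\nabla_i\mu\,dL$ is closed, because $\nabla_jX=0$ and the $\nabla_j$ commute. So it is locally the gradient of a density $h(u)$.
\end{proof}

A point $q\in\Sigma$ contributes to the tail only if $f(L)\tau^{2\nu}dL$ has a pole there. For \eqref{L1} and $f=1$ there is no such point when $N\me2r-1\me-m$. For integer $r$ this is the condition found in \cite{SB}.

\section{Classification of Poisson structures}

From now on $L$ has the form \eqref{L0} or \eqref{L1}, and in the second case $r$ is any complex number. We assume that the degree $d$ of the rational map $L$ is at least three; then $n\me2$. Let $M$ be the set of those $L$ which have simple critical points and for which the $n(n-1)$ differences $u_j-u_i$, $i\ne j$, are distinct. It is a nonempty Zariski open set, so it is connected.

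We write $E_{ij}$ for the matrix units, $E_l=E_{ll}$, $U=\operatorname{diag}(u_i)$ and $V=[\Gamma,U]$.

\subsection{Formal solutions and their singularities}

The formal solutions used below are familiar from the theory of Frobenius manifolds \cite{Du}, where $\Gamma$ is symmetric. Their relation to Fuchsian systems by the Borel transform is classical \cite{BJL}.

Both families are invariant under $L(p)\mapsto s^NL(p/s)$ and under $L\mapsto L+a$. For $k=0$, $N=1$ the latter must be combined with a shift of $p$. Consequently $\sum_l\pr_l\Gamma=0$. Also, the column $\Omega=(\Omega_i)$, as a function of $(u,L)$, is invariant under common translations and is homogeneous of degree $-\frac12$. Together with Lemma \ref{theta} this gives
\begin{equation}\label{Om}
\nabla_l\Omega=-E_l\frac{d\Omega}{dL}+[\Gamma^T,E_l]\Omega,\qquad
(U-L)\frac{d\Omega}{dL}=\bigl(\tfrac12-V^T\bigr)\Omega .
\end{equation}

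For a Laurent series $h$ in $\zeta_j$ define $\av h_j\in\Cm((z^{-1}))$ termwise by
\begin{equation*}
\av{\zeta_j^{2a}}_j=0,\qquad\av{\zeta_j^{2a-1}}_j=(2a-1)!!\,z^{-a}\qquad a\in\Zm .
\end{equation*}
Thus $\av h_j=0$ exactly when $h$ is even in $\zeta_j$. One checks on monomials that
\begin{equation*}
\av{dh/dL}_j=z\av h_j,\quad
\av{Lh}_j=\bigl(u_j+\tfrac1{2z}-\pr_z\bigr)\av h_j,\quad
\av{\nabla_lh}_j=(\pr_l-\delta_{jl}z)\av h_j .
\end{equation*}
Put $S_{ij}(z)=-\av{\Omega_i}_j=\delta_{ij}+O(z^{-1})$ and $\Psi=(S^T)^{-1}$. Then \eqref{Om} becomes
\begin{equation}\label{Psi}
\pr_l\Psi=z[E_l,\Psi]+[\Gamma,E_l]\Psi,\qquad z\pr_z\Psi=z[U,\Psi]+V\Psi .
\end{equation}
In particular $\sum_l\pr_l\Psi=0$.

\begin{lemma}\label{irr}
Let $L\in M$. If a row of polynomials in $z$ annihilates one column of $S$, it annihilates all of them.
\end{lemma}
\begin{proof}
For a row $(a_l(z))$ put $h=\sum_la_l(d/dL)\,\Omega_l\in p^{-r}\Cm(p)$. Suppose that $h\ne0$ is even at $c_j$. We must show that it is even at each $c_i$.

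The monodromy group of $L$ is transitive and generated by transpositions, so it is the symmetric group. Hence no field lies strictly between $\Cm(L)$ and $\Cm(p)$. The rational function $w=h^{-1}dh/dL$ is even at $c_j$, so $\Cm(L,w)\neq\Cm(p)$. Therefore $w$ is a rational function of $L$.

Since $d\me3$, the fibre over $u_i$ contains an unramified point. This point is finite, and nonzero if $k=1$, so $h$ is meromorphic there. Thus the equation $dh/dL=w(L)h$ has a nonzero solution which is meromorphic in $L$ at $u_i$. Near $c_i$ the function $h$ is a constant multiple of this solution, so it is even.
\end{proof}

For $I\subset\{1,\dots,n\}$ put $E_I=\sum_{l\in I}E_l$ and
\begin{equation*}
C_I(z)=\Psi E_I\Psi^{-1}=\sum_{a\me0}C_az^{-a},\qquad
\gamma_I(t)=\sum_{a\me1}C_a\frac{t^{a-1}}{(a-1)!},\qquad
\tilde\gamma_I(t)=-\gamma_I(-t)^T .
\end{equation*}
By \eqref{Psi},
\begin{equation}\label{rec}
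[U,C_{a+1}]=-aC_a-[V,C_a],\qquad C_0=E_I .
\end{equation}
Since $V$ has zero diagonal, \eqref{rec} determines all $C_a$ from $U$ and $V$. It also shows that $\gamma_I$ converges near $t=0$, locally uniformly in $u$, and solves the Fuchsian system
\begin{equation}\label{fuchs}
(t+\ad U)\,\gamma'=-(1+\ad V)\,\gamma .
\end{equation}

The finite singular points of \eqref{fuchs} are $0$ and the differences $\omega=u_j-u_i$. At $\omega$ the residue of the system has rank one, with eigenvalue $-1$ and eigenvector $E_{ij}$. By the Frobenius method the solutions holomorphic at $\omega$ form a hyperplane. The continuations of $\gamma_I$ and $\tilde\gamma_I$ along a path from $0$ to $\omega$ have the form
\begin{equation}\label{sing}
\gamma_I=\frac{\sigma E_{ij}}{t-\omega}+h_1\log(t-\omega)+h_2,\qquad
\tilde\gamma_I=\frac{\tilde\sigma E_{ij}}{t-\omega}+\tilde h_1\log(t-\omega)+\tilde h_2 ,
\end{equation}
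with $h_1,h_2,\tilde h_1,\tilde h_2$ holomorphic at $\omega$. The numbers $\sigma,\tilde\sigma$ depend on $I$ and on the path. If $\sigma=0$, then $\gamma_I$ is holomorphic at $\omega$.

\begin{lemma}\label{conn}
Suppose that no two of the differences $u_j-u_i$, $i<j$, have a real ratio. Let $I$ be nonempty and proper. Then $\sigma\ne0$ for the straight path to some $u_j-u_i$ with exactly one of $i,j$ in $I$.
\end{lemma}
\begin{proof}
To each pair $\{i,j\}$ assign the two rays $s(u_j-u_i)$, with $s$ real and $|s|\me1$. Rays of different pairs are disjoint. Let $D_l$ be the complement of the rays of the pairs containing $l$. It is star-shaped with respect to $0$.

Apply the transform $z^{-a}\mapsto t^{a-1}/(a-1)!$ to the $l$-th columns of $\Psi-1$ and $S-1$. By \eqref{Psi}, the results solve
\begin{equation*}
(t+U-u_l)\rho'=-(1+V)\rho\qquad\text{and}\qquad(t-U+u_l)\rho'=-(1-V^T)\rho ,
\end{equation*}
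respectively. These systems are Fuchsian, so both series converge and extend to $D_l$. The matrix $C_{\{l\}}$ is the first column times the transpose of the second, and the transform turns products into convolutions. Hence $\gamma_{\{l\}}$ is holomorphic on $D_l$.

Now $\gamma_I=\sum_{l\in I}\gamma_{\{l\}}=-\sum_{l\notin I}\gamma_{\{l\}}$. So $\gamma_I$ is holomorphic off the rays of those pairs which have exactly one index in $I$. Suppose that $\sigma=0$ at the endpoints of all these rays. They contain no other singular points of \eqref{fuchs}, so $\gamma_I$ is entire. Since $\infty$ is a regular singularity, $\gamma_I$ is a polynomial, and $C_I$ is a polynomial in $z^{-1}$. The identity $C_I^TS=SE_I$ then contradicts Lemma \ref{irr}.
\end{proof}

\subsection{Separation of variables}

Nothing is known in advance about the analytic continuation of the coefficients of \eqref{op}. The following lemma lets us replace them by rational functions. Let $\Kk$ be the field of germs of meromorphic functions at $0$. By a \emph{retraction} we mean a $\Cm(x)$-linear map $\varpi:\Kk\to\Cm(x)$ with $\varpi(1)=1$.

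\begin{lemma}\label{sep}
Let $g_1,\dots,g_s$ be holomorphic germs at $0$, each of which solves a linear equation with rational coefficients and only regular singularities on $\Cm P^1$. Let $a_\nu,b_\nu\in\Kk$ and
\begin{equation*}
\sum_\nu a_\nu(x)\,b_\nu(y)\,g_\nu(x-y)=0 .
\end{equation*}
Then the same identity holds with $\varpi_1a_\nu$ and $\varpi_2b_\nu$ in place of $a_\nu$ and $b_\nu$, for any two retractions $\varpi_1,\varpi_2$.
\end{lemma}
\begin{proof}
Identify $\Kk\otimes_\Cm\Kk$ with the ring of finite sums $\sum a(x)b(y)$. We first prove the following claim: if the $g_\nu$ are linearly independent over $\Cm(t)$, then the $g_\nu(x-y)$ are linearly independent over this ring.

Suppose that $\sum_\nu\rho_\nu g_\nu(x-y)=0$, where $\rho_\nu=\sum_\alpha a_{\nu\alpha}(x)b_{\nu\alpha}(y)$ and $\rho\ne0$. For each fixed generic $y=y_0$ near $0$ this is a linear equation for the vector $(a_{\nu\alpha})$, over the field of meromorphic functions on a small disc. Finitely many of these equations define the common solution space. That space is therefore spanned by vectors whose entries are polynomials in finitely many functions $g_\nu(x-y_0)$. One of these vectors gives $\rho\ne0$, and we take it for $(a_{\nu\alpha})$. We then do the same with $(b_{\nu\alpha})$. Now each of the functions $a_{\nu\alpha}$, $b_{\nu\alpha}$, $g_\nu$ continues analytically along all paths that avoid a finite set.

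Choose a generic base point $(x,y)$ near the origin. The monodromy of $g=(g_\nu)$ is generated by loops in the $t$-plane which go to a singular point, circle it, and return the same way. Lift the outgoing path to a path $(x,y)$ with $x-y=t$, so that $x$ and $y$ avoid the singular points of the $a_{\nu\alpha}$ and $b_{\nu\alpha}$, also at its end. The lifted loop does not change $\rho$. Hence $\sum_\nu\rho_\nu\hat g_\nu(x-y)=0$ for every continuation $\hat g$ of $g$.

So the vectors $\hat g$ span a proper subspace over the Picard--Vessiot field of the equations. Its annihilator is invariant under monodromy, and so are the entries of the reduced echelon basis of the annihilator. For equations with regular singularities, the monodromy invariant elements of the Picard--Vessiot field are rational (Schlesinger's theorem, \cite[Ch.~5]{PS}). We obtain a relation among the $g_\nu$ over $\Cm(t)$, which proves the claim.

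In general, choose a maximal $\Cm(t)$-independent subset $\{h_l\}$ of the $g_\nu$. Write $q(t)g_\nu=\sum_lq_{\nu l}(t)h_l$ with polynomials $q\ne0$ and $q_{\nu l}$. By the claim, the given identity is equivalent to the equations $\sum_\nu a_\nu(x)b_\nu(y)q_{\nu l}(x-y)=0$ in $\Kk\otimes\Kk$. The map $\varpi_1\otimes\varpi_2$ is $\Cm[x,y]$-linear, so it preserves them.
\end{proof}

\subsection{Admissible metrics}

\begin{lemma}\label{key}
Let $(f_1,\dots,f_n)$ be admissible near a point $u$ of $M$, with no $f_i$ identically zero. Let $\sigma,\tilde\sigma$ be given by \eqref{sing}, for any $I$ and any path to $u_j-u_i$. If one of them is nonzero, then both are, the functions $f_i$ and $f_j$ are rational, and $\sigma f_j(\lambda)=\tilde\sigma f_i(\lambda)$.
\end{lemma}
\begin{proof}
\emph{Step 1: an operator identity.} We use formal pseudodifferential operators in $\pr=\sum_l\pr_l$. A star denotes the formal adjoint, and $\pr_l$ acts on coefficients. System \eqref{lin} can be written as $\pr_l\psi=A_l\psi$, where $A_l=E_l\pr+[\Gamma,E_l]$. Put $F=\operatorname{diag}(f_i)$ and
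\begin{equation*}
\Dd=F\pr+J+\sum\eta^{\alpha\beta}\psi^\alpha\pr^{-1}(\psi^\beta)^T,\qquad
J=\tfrac12F'+\Gamma F-F\Gamma^T .
\end{equation*}
We claim that
\begin{equation}\label{DA}
\pr_l\Dd=A_l\Dd+\Dd A_l^* .
\end{equation}
The difference of the two sides is skew-adjoint. Its integral part vanishes because $\pr_l\psi^\alpha=A_l\psi^\alpha$. The coefficients of $\pr^2$ and $\pr$ vanish by the form of $F$ and $J$. With $T=\sum\eta^{\alpha\beta}\psi^\alpha(\psi^\beta)^T$, what remains is the skew-symmetric matrix
\begin{equation*}
\pr_lJ-E_l\,\pr(J)-[\Gamma,E_l]J-J[\Gamma,E_l]^T-[E_l,T].
\end{equation*}
For distinct $a,b,l$, its $(a,b)$ entry is
\begin{equation*}
(\pr_l\Gamma_{ab}-\Gamma_{al}\Gamma_{lb})f_b-f_a(\pr_l\Gamma_{ba}-\Gamma_{bl}\Gamma_{la}),
\end{equation*}
which vanishes by \eqref{darb}. By \eqref{darb} and $\pr(\Gamma)=0$, its $(l,b)$ entry equals $-K_{lb}-T_{lb}$, which vanishes by \eqref{gauss}. This proves \eqref{DA}.

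\emph{Step 2: diagonalization.} The coefficients of $\Psi(z)$ are annihilated by $\pr$, so we may substitute $z=\pr$. Then \eqref{Psi} gives $\pr_l\Psi=A_l\Psi-\Psi E_l\pr$. By \eqref{DA}, the operator $D=\Psi^{-1}\Dd(\Psi^*)^{-1}$ satisfies $\pr_lD=E_l\pr\circ D-D\circ E_l\pr$.

For $b\ne l$ this reads $\pr_lD_{lb}=\pr\circ D_{lb}$, and comparison of orders gives $D_{lb}=0$. So $D$ commutes with $E_I$, that is,
\begin{equation}\label{CD}
C_I\,\Dd=\Dd\,C_I^* .
\end{equation}

\emph{Step 3: removal of the tail.} Restrict to the line $u+x(1,\dots,1)$. There $\pr=d/dx$, and $C_I$ has constant coefficients. Since the tail is finite, there is a monic scalar differential operator $B$ over $\Kk$, of some order $s$, which annihilates all components of all $\psi^\alpha$. Put $\tilde B=(-1)^sB^*$. Then $G=B\Dd$ and $\tilde G=\Dd\tilde B$ are differential operators of order $s+1$ with leading coefficient $F$. From \eqref{CD},
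\begin{equation*}
B\,C_I\,\tilde G=G\,C_I^*\,\tilde B .
\end{equation*}

Write $B=\sum B_a\pr^a$, $G=\sum G_a\pr^a$, $\tilde B=\sum\pr^b\circ\tilde B_b$ and $\tilde G=\sum\pr^b\circ\tilde G_b$. We pass to the kernels of the integral parts. The kernel of $\phi\,\pr^{-a}\circ\chi$, $a\me1$, is $\phi(x)\chi(y)(x-y)^{a-1}/(a-1)!$. Thus $C_I$ and $C_I^*$ have kernels $\gamma_I(x-y)$ and $\tilde\gamma_I(x-y)$, and
\begin{equation}\label{ker}
\sum_{a,b}B_a(x)\,\gamma_I^{(a+b)}(x-y)\,\tilde G_b(y)
=\sum_{a,b}G_a(x)\,\tilde\gamma_I^{(a+b)}(x-y)\,\tilde B_b(y).
\end{equation}
Both sums are finite.

\emph{Step 4: the leading singularity.} Apply Lemma \ref{sep} to each entry of \eqref{ker}, with arbitrary retractions $\varpi_1,\varpi_2$. The coefficients become rational, and $B_s=\tilde B_s=1$ are unchanged. For fixed generic $y$ we can now continue the identity in $t=x-y$ along the given path. By \eqref{sing}, the terms of order $(t-\omega)^{-2s-2}$ give
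\begin{equation}\label{lead}
\sigma\,(\varpi_2F_j)(y)=\tilde\sigma\,(\varpi_1F_i)(y+u_j-u_i),\qquad F_l(x)=f_l(u_l+x).
\end{equation}

Let $\sigma\ne0$; the other case is symmetric. The right-hand side does not depend on $\varpi_2$. If $F_j$ were not rational, it would be independent of $1$ over $\Cm(x)$, and $\varpi_2F_j$ could be prescribed at will. So $F_j$ is rational and the left-hand side is nonzero. Hence $\tilde\sigma\ne0$, and $F_i$ is rational for the same reason. Now \eqref{lead} is the asserted relation, with $\lambda=u_j+y$.
\end{proof}

\begin{theorem}\label{main}
Let $L$ be a Lax function \eqref{L0} or \eqref{L1} of degree at least three. Consider a flow \eqref{flow} of its hierarchy with pairwise distinct velocities.
\begin{enumerate}
\item The flow is Hamiltonian with respect to a weakly nonlocal Poisson operator \eqref{fer}, holomorphic on some open set, if and only if $2r\in\Zm$.
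\item On a connected open set, every such operator has the metric \eqref{metric} for a unique rational function $f\ne0$. Hence its local part is that of the reduced $R$-matrix tensor $\pi_f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Existence for $2r\in\Zm$ is Lemma \ref{exist}. Conversely, by Theorem \ref{ferth} an operator gives an admissible tuple with all $f_i\ne0$, on a small polydisc in $M$. Choose in it a point as in Lemma \ref{conn}. Join $i$ and $j$ if $\sigma\ne0$ for some $I$ and some path to $\pm(u_j-u_i)$. By Lemma \ref{conn} this graph is connected. By Lemma \ref{key}, $f_i=\kappa_if$ with one rational function $f$ and constants $\kappa_i\ne0$. The same lemma gives
\begin{equation}\label{kap}
\sigma\kappa_j=\tilde\sigma\kappa_i
\end{equation}
at all points of the polydisc, for all $I$ and all paths to $u_j-u_i$.

Suppose that $2r\in\Zm$. By Lemma \ref{exist} for the function $\lambda f(\lambda)$, the tuple $(\kappa_i+u_i)f(u_i)$ is also admissible. By what we have just proved, the functions $\kappa_i+\lambda$ are proportional to each other. So all $\kappa_i$ are equal, which gives the second assertion in this case.

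It remains to show that $2r\in\Zm$, and only \eqref{L1} needs attention. Take a loop in $M$ along which each $c_i$ returns to itself after winding $n_i$ times around $0$. By \eqref{HO}, $H_i$ is multiplied by $\varepsilon_i=\pm e^{-2\pi\mathrm{i}rn_i}$. So $V$ is conjugated by $\operatorname{diag}(\varepsilon_i)$, and by \eqref{rec} so is $\gamma_I$. For a given path in the $t$-plane, $\sigma$ is therefore replaced by $\sigma\varepsilon_i/\varepsilon_j$, and $\tilde\sigma$ by $\tilde\sigma\varepsilon_j/\varepsilon_i$.

Along the loop the singular points of \eqref{fuchs} do not collide. The paths can be deformed with them, and $\sigma,\tilde\sigma$ vary analytically. This deformation permutes the homotopy classes of paths, so the whole set of relations \eqref{kap} holds again at the end of the loop. It follows that $\varepsilon_i^2=\varepsilon_j^2$ whenever $i$ and $j$ are joined. Since the graph is connected,
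\begin{equation}\label{wind}
2r(n_i-n_j)\in\Zm\qquad\text{for all }i,j .
\end{equation}
As $M$ is connected, the base point of the loop does not matter here.

Fix generic values of all fields except $a_{-m}$, and let $a_{-m}$ run along a small circle centred at $0$, once if $m\me2$ and twice if $m=1$. For $m\me2$, exactly one zero of $p^{m+1}L'$ is small, and it is asymptotic to a nonzero multiple of $a_{-m}$. For $m=1$, exactly two zeros are small, and they are asymptotic to nonzero multiples of $\sqrt{a_{-1}}$. In both cases the small zeros have $n_i=1$. The other zeros stay near distinct nonzero points and have $n_j=0$. Such zeros exist because $n\me d\me3$. Now \eqref{wind} gives $2r\in\Zm$.
\end{proof}

\subsection{Examples}

\begin{example}\upshape Three-field system: $k=1$, $r\in\Cm$.

Let $L=p+u+vp^{-1}+wp^{-2}$. For $Y=L^{2-r}$ at $\infty$ we have $P^\infty Y=p^{2-r}+(2-r)up^{1-r}$. After a rescaling of time, \eqref{lax} becomes
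\begin{equation}\label{ex1}
\begin{pmatrix}u\\v\\w\end{pmatrix}_t=
\begin{pmatrix}(1-r)uu_x+v_x\\ vu_x+(1-r)uv_x+w_x\\ 2wu_x+(1-r)uw_x\end{pmatrix}.
\end{equation}
This is a truncated Kupershmidt chain \cite{P}, with velocities $c_i+(1-r)u$. By continuity it has the form \eqref{flow} also for $r=2$. It is semi-Hamiltonian for every $r$. By Theorem \ref{main}, it has an analytic structure \eqref{fer} with a finite tail exactly when $2r\in\Zm$. For instance, it has none for $r=\frac13$.

For $r=-\frac12$ and $f=1$ no reduction is needed. Formula \eqref{li} gives
\begin{equation*}
\pi_f=\begin{pmatrix}0&0&\pr_x\\0&\pr_x&-\frac12u_x\\ \pr_x&\frac12u_x&-v\pr_x-\frac12v_x\end{pmatrix},
\end{equation*}
and \eqref{ex1} has the Hamiltonian density $vw+\frac34u^2w+\frac34uv^2+\frac18u^3v-\frac1{320}u^5$.
\end{example}

\begin{example}\upshape Four-field system: $k=1$, $r\in\Cm$.

Let $L=p+u+vp^{-1}+w(p-s)^{-1}$. At the movable pole, $P^sL=p^{1-r}s^{r-1}w\,(p-s)^{-1}$, and \eqref{lax} reads
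\begin{align*}
u_t&=(s^{r-1}w)_x, & v_t&=v(s^{r-2}w)_x+(1-r)s^{r-2}wv_x,\\
s_t&=s^r\Bigl(s+u+\frac{v-(1-r)w}{s}\Bigr)_x, &
(s^{-r}w)_t&=\Bigl(w-\frac{vw}{s^2}+\frac{r(1-r)w^2}{2s^2}\Bigr)_x .
\end{align*}
For $r=1$ this flow was found in \cite{SB}. By Theorem \ref{comm} it commutes with the flows at $0$ and $\infty$ for every $r$. Here $d=3$, so Theorem \ref{main} applies as well.
\end{example}

\begin{example}\upshape Two-field system: $k=1$, $r\in\Cm$.

For $L=p+u+vp^{-1}$ we have $c_{1,2}=\pm\sqrt v$ and $u_{1,2}=u\pm2\sqrt v$. Both $H_i$ are constant multiples of $(u_1-u_2)^{1/2-r}$. Absorb the constants into the $f_i$. Then $K_{12}=0$ for $f_1=-f_2=1$ and every $r$. For $r=\frac12$ we have $\Gamma=0$, so all pairs $f_1,f_2$ are admissible. Thus both parts of Theorem \ref{main} fail in degree two.
\end{example}

\section{Comments}

For the general Lax functions of degree at least three, the $R$-matrix construction gives every metric with a finite analytic tail, once half-integer $r$ and rational multipliers are allowed. For $r=0,1$, this singles out, among the metrics of \cite{GLR,CLR} depending on $n$ arbitrary functions, those whose integral tail can be replaced by a finite one. For $2r\notin\Zm$ we obtain explicit semi-Hamiltonian systems, with any number $n\me3$ of fields, which show that finite analytic tails do not suffice in Ferapontov's conjecture. The theorem says nothing against the conjecture with infinite tails.

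Theorem \ref{main} determines the local part of an operator. The tail may differ from that of $\pi_f$ by a purely nonlocal operator of the kind studied in \cite{GLR2}. We do not claim that the tail \eqref{tail} is the shortest one.

The results of Section 3 hold for all rational families satisfying \eqref{loew}. They do not cover the families of \cite{SB} with $k=1$ in which $L(0)$ is a finite dynamical field. The proof of Theorem \ref{main} also uses the translation $L\mapsto L+a$. The classification for families with a prescribed zero of $L$, which lack this symmetry, is not settled here.

\end{document}
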